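\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm,a4paper]{geometry}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Muon $g-2$ in Anomaly Mediation\\ Deflected by Doublet-Triplet Splitting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Anomaly mediation with $SU(5)$-symmetric additions obeys a sum rule that keeps the gluino below about seven times the heavier of the bino and the wino. We construct a four-dimensional $SO(10)$ model that escapes this limit. Its messengers are the fields that split the Higgs doublets from the color triplets, and its gaugino mass ratios are fixed by integers. At leading order, and with no modulus contribution, the gluino is 15 times heavier than the wino and nine times heavier than the sleptons, whose squared masses are sums of positive terms. Another choice of integers makes the bino and wino masses vanish together at one loop. The singlet sector that sets the deflection also gives a $\mu$-term without a large $B$-term, and the soft masses carry no relative phase. With stops near 8 TeV, as the Higgs boson mass suggests, the contribution to the muon $g-2$ is $(1\text{--}3)\times10^{-10}$, in agreement with present data.
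\end{abstract}

\section{Introduction}

With the final Fermilab data, the world average for the muon anomalous magnetic moment is~\cite{exp}
\begin{equation}
(a_\mu)_{\rm exp}=(116\,592\,071.5\pm14.5)\times10^{-11}.
\end{equation}
Its difference from the lattice-based standard model (SM) prediction is~\cite{wp}
\begin{equation}
\Delta a_\mu=(3.8\pm6.3)\times10^{-10}. \label{eq:damu}
\end{equation}
The earlier discrepancy of about $26\times10^{-10}$ is thus no longer supported, although the dispersive evaluations still disagree among themselves. The muon $g-2$ remains a probe of sleptons and electroweak gauginos below or around 1 TeV~\cite{moroi}.

In the minimal supersymmetric standard model (MSSM), these particles can be so light only if the spectrum is strongly split. The Higgs boson mass calls for stops of several TeV, and a grand unified theory (GUT) relates colored and uncolored superpartners. Chowdhury and Yokozaki~\cite{cy} obtained the splitting from anomaly mediated supersymmetry breaking (AMSB)~\cite{amsb}, combined with GUT-symmetric modulus terms. Their phenomenological AMSB (pAMSB) model has seven mass parameters. They pointed out two limitations: the bino and the wino cannot both be light, and for large $\mu$ a negative slepton mass squared must be tuned at the GUT scale.

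The first limitation is shared by deflected AMSB with complete messenger multiplets~\cite{pr,okada,wang}, Higgs-anomaly mediation~\cite{yy}, generalized mirage mediation~\cite{jkp} and recent analyses~\cite{recent}. All of them obey the same gaugino mass sum rule~\cite{code}.\footnote{A higgsino threshold correction can modify the sum rule when the higgsino and the heavy Higgs bosons are at least about as heavy as the gravitino~\cite{yin}.} The rule can be broken by postulating incomplete or split messenger multiplets, in AMSB~\cite{split} or in gauge mediation~\cite{gmsb}. It can also be broken by product gauge groups~\cite{product}, or by suitably combining non-singlet $F$-terms in gravity mediation~\cite{sugra}.

In this paper, we obtain a heavy gluino with a light bino, wino and sleptons from an $SO(10)$-invariant Lagrangian in which the compensator is the only source of supersymmetry breaking. To our knowledge, this is the first anomaly mediation model with a simple four-dimensional GUT group that exceeds the limit implied by the sum rule. It removes both limitations of the pAMSB, and it also provides the $\mu$- and $B$-terms.

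We build on three earlier ideas. Raby~\cite{raby} used the Dimopoulos-Wilczek (DW) sector~\cite{dw} as a messenger sector in gauge mediation, obtaining a light gluino.\footnote{Threshold corrections to gaugino masses from GUT particles were computed in Ref.~\cite{hmg}.} Okada~\cite{okada} showed that a runaway superpotential gives positive deflection. Determinants of messenger mass matrices that are monomials are familiar from extraordinary gauge mediation~\cite{eogm}, where they preserve the GUT relation among gaugino masses. In our model the triplet and doublet determinants are different monomials.

Section~\ref{sec:model} defines the triplet-deflected AMSB (tAMSB) model and gives its mass hierarchy. Section~\ref{sec:gm2} treats the muon $g-2$, section~\ref{sec:real} gives the $SO(10)$ realization, and section~\ref{sec:conc} concludes. We work at leading order: one-loop gaugino masses, two-loop scalar masses and one-loop running. All numbers are evaluations of the displayed formulae; no spectrum generator is used.

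\section{Triplet-deflected AMSB Model}\label{sec:model}

We assume a sequestered hidden sector, so that the visible fields are described by
\begin{equation}
\mathcal L=\int d^4\theta\,\phi^\dagger\phi\,K+\Big[\int d^2\theta\,\phi^3W+h.c.\Big],
\qquad \phi=1+\theta^2m_{3/2}.
\end{equation}
We follow the sign conventions of Ref.~\cite{cy}, with $M_0=m_{3/2}/16\pi^2$ and $b_a=(33/5,1,-3)$. Masses are evaluated at $Q_0=8$ TeV, where we take
\begin{equation}
(g_1^2,\,g_2^2,\,g_3^2)=(0.225,\ 0.405,\ 0.93). \label{eq:g}
\end{equation}

In the pAMSB and its successors, $M_a/g_a^2=b_aM_0+c$ with $c$ independent of $a$. The vector $(5,-12,7)$ is orthogonal to both $b_a$ and $(1,1,1)$, so that
\begin{equation}
\Omega\equiv5\frac{M_1}{g_1^2}-12\frac{M_2}{g_2^2}+7\frac{M_3}{g_3^2}=0 .
\end{equation}
The triangle inequality then gives
\begin{equation}
|M_3|\le2.95\,|M_1|+3.94\,|M_2|\le6.9\,\max(|M_1|,|M_2|). \label{eq:ceiling}
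\end{equation}
No tuning within these models can evade Eq.~(\ref{eq:ceiling}). In particular it bounds the splitting
\begin{equation}
R\equiv\frac{|M_3|}{\max(|M_1|,|M_2|,m_L,m_{\bar E})}
\end{equation}
by 6.9, where $m_L$ and $m_{\bar E}$ are the left- and right-handed slepton masses. The four sample spectra of Ref.~\cite{cy} have $R\simeq2$--$4.7$.

Now consider vector-like thresholds of mass $M_j$, with $F_{M_j}/M_j=(1+d_j)m_{3/2}$. The number $d_j$ is the deflection. Let $n_{aj}$ be the contribution of threshold $j$ to the beta-function coefficient. It is $(2/5,0,1)$ for a pair of color triplets and $(3/5,1,0)$ for a pair of weak doublets. We define
\begin{equation}
\Delta_a(Q)=\sum_{M_j>Q}n_{aj}d_j ,
\end{equation}
and write $\Delta_a$ for its value below all thresholds. As derived in Appendix~\ref{app:gauge}, the gaugino masses and the gauge contributions to the scalar masses are
\begin{align}
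M_a&=g_a^2\,(b_a-\Delta_a)M_0,\qquad m_k^2=2M_0^2\sum_aC_a(k)\,G_a, \label{eq:soft}\\
G_a&=(2\Delta_a-b_a)\,g_a^4+\sum_jn_{aj}d_j^2\,g_a^4(M_j)
+\frac1{4\pi^2}\int_{Q_0}^\infty\Delta_a(Q)^2g_a^6(Q)\,d\ln Q , \label{eq:G}
\end{align}
where $C_a(k)$ is the quadratic Casimir invariant. For the sleptons,
\begin{equation}
m_{\bar E}^2=\tfrac65G_1M_0^2,\qquad m_L^2=\big(\tfrac32G_2+\tfrac3{10}G_1\big)M_0^2 .
\end{equation}
The last two terms of $G_a$ are non-negative. Hence, \emph{if $\Delta_1>33/10$ and $\Delta_2>1/2$, the slepton squared masses are sums of positive terms for any threshold scales}.

In the tAMSB, the deflected fields are triplets and doublets, and their total deflections $\Delta_3$ and $\Delta_2$ are independent integers. Then
\begin{equation}
\Delta_1=\tfrac25\Delta_3+\tfrac35\Delta_2,\qquad \Omega=-9\,(\Delta_3-\Delta_2)M_0 . \label{eq:violation}
\end{equation}
Section~\ref{sec:real} shows how $\Delta_3\ne\Delta_2$ follows from an $SO(10)$-invariant superpotential.

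Our main example has six triplet pairs of mass $t=10^{10}$ GeV with deflection $p$, and five doublet pairs of mass $s=10^9$ GeV with deflection 1. Thus $\Delta_a=(12p/5+3,\,5,\,6p)$, and Eqs.~(\ref{eq:soft}) and (\ref{eq:G}) give
\begin{align}
(M_1,M_2,M_3)&=-\big(0.54p-0.81,\ \ 1.62,\ \ 5.58p+2.79\big)M_0,\nonumber\\
m_{\bar E}^2&=(0.330p^2+0.377p+0.317)M_0^2,\nonumber\\
m_L^2&=4.42M_0^2+m_{\bar E}^2/4 . \label{eq:family}
\end{align}
For $p=3$ we find $R=8.3$. For $p\ge4$ the denominator of $R$ is $m_{\bar E}$, and $R$ increases from 9.4 towards 9.7. Every $p\ge3$ therefore exceeds the limit in Eq.~(\ref{eq:ceiling}), so the hierarchy does not depend on a special choice of $p$. It arises because the triplets have no weak charge and a small hypercharge.

The ratio of the gluino mass to the electroweak gaugino masses has no upper limit. The model also allows $(\Delta_2,\Delta_3)=(1,15)$, for which $\Delta_1=33/5$ and
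\begin{equation}
M_1=M_2=0,\qquad M_3=-18\,g_3^2M_0 , \label{eq:zero}
\end{equation}
with positive slepton masses. Suppose that the modulus terms of Ref.~\cite{cy} are added at this point. Their universal gaugino mass then sets $M_1$ and $M_2$, and their scalar masses adjust $m_L$, $m_{\bar E}$ and $\mu$ independently. The bino, wino, higgsino and smuons can all be light for any gluino mass. This opens case (c) of Ref.~\cite{cy}, which is unavailable in the pAMSB. Below we use no modulus terms.

\section{Muon $g-2$ in the tAMSB}\label{sec:gm2}

\subsection{Mass spectrum}

We take $p=4$, so that $M_a/g_a^2=-(6,4,27)M_0$. The spectrum is shown in Table~\ref{tab}. The third-generation and Higgs parameters are computed in Appendix~\ref{app:top}, and $|\mu|^2\simeq-m_{H_u}^2$ follows from electroweak symmetry breaking. For the same $|M_1|$ and $|M_2|$, the sum rule would allow a gluino of at most 4.2 TeV.

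\begin{table}[t]
\centering
\caption{Running masses at $Q_0$ for $p=4$. The last column is for $M_0=400$ GeV, that is, $m_{3/2}=63$ TeV.}
\label{tab}
\medskip
\begin{tabular}{c|c|c}
 & in units of $M_0$ & in TeV\\ \hline
$M_1,\ M_2$ & $-1.35,\ -1.62$ & $-0.54,\ -0.65$\\
$m_L,\ m_{\bar E}$ & $2.49,\ 2.66$ & $1.00,\ 1.07$\\
$M_3$ & $-25.1$ & $-10.0$\\
$m_{\tilde q}$ & $21.6$ & $8.6$\\
$m_{Q_3},\ m_{\bar U_3}$ & $20.5,\ 19.3$ & $8.2,\ 7.7$\\
$A_t$ & $13.8$ & $5.5$\\
$|\mu|$ & $11.5$ & $4.6$\\
$B-B_0$ & $-1.3$ & $-0.5$
\end{tabular}
\end{table}

The term $B_0$ comes from the singlet sector. We show in section~\ref{sec:real} that it is real, and that it vanishes at tree level for a minimal K\"ahler potential. With $m_A\simeq|\mu|$, the vacuum conditions give $\tan\beta\simeq|\mu/B|$. Thus $B_0=0$ predicts $\tan\beta\simeq9$. A value $B_0\sim M_0$ can raise this to $\tan\beta=25$, at the price of a cancellation in $B$ by a factor of about three.

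We choose $M_0$ using the Higgs boson mass. The leading terms in the matching of the SM quartic coupling are~\cite{higgs}
\begin{equation}
\lambda_H(Q_0)\simeq\frac{g_2^2+g_Y^2}{8}\cos^22\beta+\frac{3y_t^4}{16\pi^2}\Big(x_t^2-\frac{x_t^4}{12}\Big),
\qquad x_t=\frac{A_t-\mu\cot\beta}{\sqrt{m_{Q_3}m_{\bar U_3}}},
\end{equation}
with $g_Y^2=3g_1^2/5$ and $y_t^2\simeq0.58$. This gives $\lambda_H=0.068$--$0.070$ for $\tan\beta=9$--$25$. The SM running coupling for $m_h=125$ GeV is about 0.07 at this scale~\cite{sm}. Stops near 8 TeV, and hence $M_0\simeq400$ GeV, therefore fit the observed mass within the accuracy of this estimate, which is about 2 GeV.

\subsection{Contribution to the muon $g-2$}

The $\tan\beta$-enhanced one-loop contribution is~\cite{moroi,endo}
\begin{align}
(\delta a_\mu)_{\rm SUSY}=(1-\delta_{2L})\frac{m_\mu^2\tan\beta}{16\pi^2}\Bigg\{&
\frac{g_2^2}{M_2\mu}\Big(f_C-\frac{f_N}{2}\Big)\Big(\frac{M_2^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big)\nonumber\\
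&+\frac{g_Y^2}{M_1\mu}\Big[\frac12f_N\Big(\frac{M_1^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big)
-f_N\Big(\frac{M_1^2}{m_{\bar E}^2},\frac{\mu^2}{m_{\bar E}^2}\Big)\Big]\nonumber\\
&+\frac{g_Y^2M_1\mu}{m_L^2m_{\bar E}^2}f_N\Big(\frac{m_L^2}{M_1^2},\frac{m_{\bar E}^2}{M_1^2}\Big)\Bigg\}.
\end{align}
Here $f_{C,N}(x,y)=-xy\,[h_{C,N}(x)-h_{C,N}(y)]/(x-y)$, with
\begin{equation}
h_C(x)=\frac{x^2-4x+3+2\ln x}{(x-1)^3},\qquad h_N(x)=\frac{x^2-1-2x\ln x}{(x-1)^3}.
\end{equation}
The QED logarithm is $\delta_{2L}=(4\alpha/\pi)\ln(m_L/m_\mu)\simeq0.085$~\cite{qed}.

In the convention $B\mu>0$, a negative $B$ implies $\mu<0$. Since $M_1$ and $M_2$ are also negative, the contribution is positive, and for $B_0=0$ this sign is a prediction. The five loop functions, in order of appearance, are $0.506$, $0.193$, $0.153$, $0.138$ and $0.386$. The braces equal $(0.0089-0.0005+0.0184)/M_0^2$, so that
\begin{equation}
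(\delta a_\mu)_{\rm SUSY}\simeq2.7\times10^{-10}\;\frac{\tan\beta}{25}\Big(\frac{400\ {\rm GeV}}{M_0}\Big)^2 . \label{eq:amu}
\end{equation}
The wino and bino diagrams both matter, and they add constructively. For $\tan\beta=9$--$25$ the result is $(1.0\text{--}2.7)\times10^{-10}$, within $0.5\sigma$ of Eq.~(\ref{eq:damu}). The two-loop running estimated in Appendix~\ref{app:two} changes the light masses by about 10\% or less, and we regard Eq.~(\ref{eq:amu}) as accurate to roughly 20\%.

The stau mixing must not destabilize the vacuum. Up to terms that are negligible here, the metastability condition is~\cite{stau}
\begin{equation}
|\mu|\tan\beta<56.9\sqrt{m_Lm_{\bar E}}+57.1\,(m_L+1.03\,m_{\bar E})-12.8\ {\rm TeV}\simeq165\ {\rm TeV}.
\end{equation}
We have $|\mu|\tan\beta\le115$ TeV. The lighter stau is then near or above 0.9 TeV, and the bino is the lightest superpartner.

The gluino and slepton masses are above the LHC limits summarized in Ref.~\cite{jkp}, which are 2.3 TeV and 500--650 GeV respectively. The strongest wino limits assume decays to sleptons, and these decays are closed here. We have not recast the searches.

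\section{A realization of the tAMSB}\label{sec:real}

We take an $SO(10)$ theory in which an adjoint field acquires the DW expectation value. Normalized to unity, it is
\begin{equation}
\langle\hat A\rangle=\sigma_2\otimes{\rm diag}(1,1,1,0,0).
\end{equation}
This vacuum can be obtained without tuning~\cite{dw,br}. The GUT-breaking fields have supersymmetric masses far above $m_{3/2}$, so their thresholds have no deflection~\cite{pr}.

We introduce $2k$ vectors $H_1,\dots,H_{2k}$, of which only $H_1$ couples to quarks and leptons. Their superpotential is a chain,
\begin{equation}
W_H=\sum_{i=1}^kt_i\,H_{2i-1}^T\hat AH_{2i}+\sum_{i=1}^{k-1}s_i\,H_{2i}^TH_{2i+1}+\frac{s_k}{2}H_{2k}^TH_{2k}. \label{eq:chain}
\end{equation}
The links depend on a singlet $S$,
\begin{equation}
t_i=\hat t_iS^{p_i},\qquad s_i=\hat s_iS^{q_i},\qquad p_1=q_1=0,
\end{equation}
with arbitrary nonzero complex coefficients. For $k=1$ this is the usual DW mechanism. We write $F_S/S=d\,m_{3/2}$, and show below that $d=1$. The physical masses are $\phi\,t_i$ and $\phi\,s_i$, so their deflections are $p_id$ and $q_id$.

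The doublets do not feel the $t_i$. Those in $H_1$ stay massless and are the MSSM Higgs fields. The others have a block-diagonal mass matrix $M_D$ with masses $s_1,s_1,\dots,s_{k-1},s_{k-1},s_k$. Up to a sign,
\begin{equation}
\det M_D=s_k\prod_{i<k}s_i^2 . \label{eq:detD}
\end{equation}
The triplet mass matrix $M_T$ has the nonzero entries
\begin{equation}
M_{2i-1,2i}=-M_{2i,2i-1}=t_i,\qquad M_{2i,2i+1}=M_{2i+1,2i}=s_i,\qquad M_{2k,2k}=s_k .
\end{equation}
Its first row contains only $t_1$, and its first column only $-t_1$. Expanding in both gives $t_1^2$ times the determinant of the chain with $H_1$ and $H_2$ removed. By induction,
\begin{equation}
\det M_T=\prod_{i=1}^kt_i^2 . \label{eq:detT}
\end{equation}
The one-loop gaugino masses depend only on these determinants. Therefore, for any values of the coefficients,
\begin{equation}
\Delta_3=2d\sum_ip_i,\qquad \Delta_2=d\,\Big(q_k+2\sum_{i<k}q_i\Big). \label{eq:integers}
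\end{equation}
The two exponents are independent. This is possible in a GUT-invariant theory because the massless Higgs doublets are absent from Eq.~(\ref{eq:detD}).

The example in Eq.~(\ref{eq:family}) is $k=4$ with $p_{2,3,4}=p$ and $q_{2,3,4}=1$. Equation~(\ref{eq:zero}) follows from $k=4$, $(p_2,p_3,p_4)=(2,2,3)$ and $q_i=0$, together with one more vector of mass proportional to $S$.

The scalar masses depend on the individual eigenvalues. We take
\begin{equation}
t_1=2\times10^{16}\ {\rm GeV},\qquad s_1=10^{-2}\,t_1,\qquad t_{2,3,4}=t,\qquad s_{2,3,4}=s .
\end{equation}
Integrating out the triplets of $H_1$ and $H_2$ leaves the rest of $M_T$ unchanged, since the inverse of their $2\times2$ block has a vanishing $(2,2)$ entry. The six remaining triplet pairs have mass $t$ up to $O(s/t)$. The sign of each $s_i$ can be reversed by rephasing fields, so Eq.~(\ref{eq:G}) is corrected only at $O(s^2/t^2)$. No hypercharge $D$-term is induced, because $M_T^T$ equals $M_T$ after sign changes of the fields. The deflected triplets couple to matter only through the mixing $s_1/t_1$, so their flavor-dependent contributions are suppressed by $(s_1/t_1)^2=10^{-4}$.

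Dimension-five proton decay is governed by $M_{\rm eff}^{-1}=(M_T^{-1})_{11}$. Expanding the cofactor in the same way gives, up to a sign,
\begin{equation}
M_{\rm eff}=\frac{\det M_T}{\det M_D}=\frac{t_1^2\,t^6}{s_1^2\,s^5}=10^{19}\ {\rm GeV}.
\end{equation}
A triplet pair and a doublet pair together form a complete multiplet. At one loop, the chain therefore shifts the $1/g_a^2$ by a common amount, plus the effect of a single triplet pair of mass $M_{\rm eff}$. The demands of unification on the GUT-breaking sector are the same as in the usual DW model with this $M_{\rm eff}$. The couplings stay perturbative, with $\alpha_2^{-1}(t_1)\simeq12$ at one loop.

\vspace{10pt}
It remains to fix $S$. We add two singlets $N_1$ and $N_2$, with minimal kinetic terms and
\begin{equation}
W_S=\lambda SN_1N_2-f_1N_1-f_2N_2+\tfrac12\lambda_\mu N_1H_1^TH_1 . \label{eq:WS}
\end{equation}
The last term plays no role in fixing the singlets. After absorbing $\phi$ into the fields, which we denote by a tilde, the potential is
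\begin{equation}
V=\sum_i|\tilde F_i|^2+2m_{3/2}\,(f_1\tilde N_1+f_2\tilde N_2+h.c.),\qquad \tilde F_i^*=-\frac{\partial W_S}{\partial\tilde\Phi_i}.
\end{equation}
Its stationarity conditions are
\begin{gather}
\lambda(\tilde N_2\tilde F_S+\tilde S\tilde F_2)=2m_{3/2}f_1,\qquad
\lambda(\tilde N_1\tilde F_S+\tilde S\tilde F_1)=2m_{3/2}f_2,\nonumber\\
\tilde N_2\tilde F_1+\tilde N_1\tilde F_2=0 .
\end{gather}
With $w=-f_1f_2/\lambda$, they have the exact solution
\begin{equation}
\tilde N_1=\frac{f_2}{\lambda\tilde S},\quad \tilde N_2=\frac{f_1}{\lambda\tilde S},\quad
\tilde S|\tilde S|^2=\frac{w}{2m_{3/2}},\quad
\tilde F_1=\tilde F_2=0,\quad \frac{\tilde F_S}{\tilde S}=2m_{3/2}. \label{eq:vac}
\end{equation}
Since $\tilde S=\phi S$, the last relation gives $d=1$, whatever the phases of $\lambda$ and $f_i$.

For $|N_i|\ll|S|$, the $N_i$ have the large mass $\lambda S$ and can be integrated out. This gives $W=w/S$, a runaway superpotential of the type used in Ref.~\cite{okada}, and
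\begin{equation}
V=\frac{|w|^2}{|\tilde S|^4}-4m_{3/2}\Big(\frac{w}{\tilde S}+h.c.\Big).
\end{equation}
The radial and angular modes have squared masses $24m_{3/2}^2$ and $8m_{3/2}^2$. The solution is therefore a local minimum.

Equation~(\ref{eq:vac}) also removes the usual difficulty that $B\sim m_{3/2}$ in AMSB. The last term of Eq.~(\ref{eq:WS}) gives $\mu=\lambda_\mu\tilde N_1$, and $\tilde N_1$ has no $F$-term.\footnote{Other mechanisms that suppress $B$ in AMSB are given in Refs.~\cite{pr,cai}.} Its effect on $\det M_T$ is of relative order $\mu/M_{\rm eff}$. More generally, $\tilde N_1\propto\phi/S$ implies
\begin{equation}
B_0=(1-d)\,m_{3/2}.
\end{equation}
Appendix~\ref{app:K} shows that $d$ remains real for any K\"ahler potential $K(|S|^2)$, and that loop corrections give $B_0=O(|\lambda|^2M_0)$. The gaugino masses, the $A$-terms and $B$ are thus real multiples of $m_{3/2}$. They introduce no CP-violating phase, although all the couplings may be complex.

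As an example, $|S|=10^{14}$ GeV and $\lambda\sim1$ give $|N_i|\sim4\times10^9$ GeV for $f_1\sim f_2$. We then need $\lambda_\mu\sim10^{-6}$ and $\hat s_{2,3,4}\sim10^{-5}$. Planck-suppressed couplings of $S$ to matter give scalar masses of only $\tilde F_S/M_P\sim10^{-2}M_0$.

The power $S^4$ can be generated by the renormalizable terms $N'(M'S_2-S^2)+N''(M''S_4-S_2^2)$, which set $S_n\propto S^n$. The operator $S_4\,H^TAH/M_P$, with $\langle A\rangle\sim t_1$ and $S_4\sim10^{12}$ GeV, then gives $t\sim10^{10}$ GeV.

\section{Conclusion and discussion}\label{sec:conc}

The sector that solves the doublet-triplet splitting problem can also split the superpartner spectrum of anomaly mediation. In the $SO(10)$ model of Eqs.~(\ref{eq:chain}) and (\ref{eq:WS}), the gaugino mass sum rule is violated by an integer multiple of $M_0$. The splitting reaches $R=9.4$ with positive contributions to the slepton masses, whereas $R\le6.9$ for all parameters of the pAMSB and the other models that obey the sum rule. For another choice of integers, the bino and wino masses vanish together at one loop.

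The six modulus parameters of the pAMSB are not needed. Once the integers are chosen, the leading-order spectrum depends on $m_{3/2}$, on the real number $B_0$, and logarithmically on the messenger masses. A 10 TeV gluino is accompanied by a bino and a wino near 0.6 TeV and sleptons near 1 TeV.

The model has several limitations. Without modulus terms, the spectrum of Table~\ref{tab} does not reach the former discrepancy of $26\times10^{-10}$, which Eq.~(\ref{eq:damu}) no longer requires. The superpotential is protected by the non-renormalization theorem, but it is not the most general one allowed by its symmetries. The size of $\mu$ is an input, and the electroweak scale is tuned as usual for heavy stops. The Higgs boson mass is only estimated. We have not treated the fermion mass matrices, distant vacua, the relic abundance of the bino or the cosmology of $S$.

\appendix
\section{Soft mass parameters}

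\subsection{Gauge contributions}\label{app:gauge}

We use analytic continuation into superspace~\cite{ac}. For a single threshold, the result reduces to that of Refs.~\cite{pr,okada}. With $u=\ln|\phi|$,
\begin{equation}
M_a=\frac{m_{3/2}}2\,g_a^2\,\partial_ug_a^{-2},\qquad m_k^2=-\frac{m_{3/2}^2}{4}\,\partial_u^2\ln Z_k,
\end{equation}
where the derivatives are taken at fixed $Q$. We drop the index $a$ and use the variable $\tau=\ln Q-u$. The cutoff is then independent of $u$, and the thresholds lie at $\tau_j=\ln M_j+d_ju$. At fixed $\tau$,
\begin{equation}
g^{-2}(\tau)=(u\text{-independent})-\frac1{8\pi^2}\sum_jn_j(\tau_j-\tau)\,\theta(\tau_j-\tau).
\end{equation}
It follows that
\begin{equation}
\partial_\tau g^2=\frac{b\,g^4}{8\pi^2},\qquad
\partial_ug^2=\frac{\Delta\,g^4}{8\pi^2},\qquad
\partial_u^2g^2=\frac{2\Delta^2g^6}{(8\pi^2)^2}+\frac{g^4}{8\pi^2}\sum_jn_jd_j^2\,\delta(\tau-\tau_j),
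\end{equation}
with $b$ and $\Delta$ evaluated at $\tau$. The derivative at fixed $Q$ is $\partial_u-\partial_\tau$, which gives $M_a$ in Eq.~(\ref{eq:soft}).

The wave-function factor is $\ln Z_k=-(C/4\pi^2)\,I$, with $I=\int_{\ln Q-u}g^2\,d\tau$. Differentiating,
\begin{align}
\frac{dI}{du}&=g^2(Q)+\frac1{8\pi^2}\int_Q\Delta\,g^4\,d\tau\equiv J,\nonumber\\
\frac{d^2I}{du^2}&=(2\partial_u-\partial_\tau)g^2\big|_Q+\int_Q\partial_u^2g^2\,d\tau=\frac{G}{8\pi^2}.
\end{align}
The second line gives Eqs.~(\ref{eq:soft}) and (\ref{eq:G}). The first gives a contribution $2M_0\sum_aC_a(k)J_a$ to the $A$- and $B$-terms from each field $k$. Thresholds without deflection, including the GUT threshold, do not appear explicitly.

On an interval with constant $b$ and $\Delta$, the last term of Eq.~(\ref{eq:G}) is $\Delta^2/b$ times the increase in $g^4$. Running up from Eq.~(\ref{eq:g}), we have
\begin{equation}
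g_1^2(s)=0.2887,\quad g_1^2(t)=0.3141,\quad g_2^2(s)=0.4309,\quad g_3^2(t)=0.6216 .
\end{equation}
Between $s$ and $t$, $b_1=48/5$ and $\Delta_1=12p/5$. These values give Eq.~(\ref{eq:family}). For $p=4$, the three terms of Eq.~(\ref{eq:G}) are
\begin{align}
G_1&=0.94+4.04+0.93\simeq5.92,\nonumber\\
G_2&=1.48+0.93+0.54=2.95,\nonumber\\
G_3&=44.1+37.1+91.9=173.1 ,
\end{align}
and $J_a=(0.372,\ 0.535,\ 3.40)$.

\subsection{Top Yukawa contributions}\label{app:top}

We neglect the bottom and tau Yukawa couplings. At $\tan\beta=25$ they mainly affect $m_A$ and $B$, and hence the value of $B_0$ that is required. Let $x=\ln(Q/Q_0)$ run from 0 to $\ell=\ln(t/Q_0)=14.04$. The gauge parts of $A_t$ and of $\Sigma=m_{Q_3}^2+m_{\bar U_3}^2+m_{H_u}^2$ are
\begin{equation}
A_g=\big(\tfrac{13}{15}J_1+3J_2+\tfrac{16}3J_3\big)M_0,\qquad
\Sigma_g=\big(\tfrac{13}{15}G_1+3G_2+\tfrac{16}3G_3\big)M_0^2 .
\end{equation}
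With $\kappa=12y_t^2/16\pi^2$, the remainders $A_Y=A_t-A_g$ and $\Sigma_Y=\Sigma-\Sigma_g$ obey~\cite{mv}
\begin{equation}
A_Y'=\kappa A_t,\qquad \Sigma_Y'=\kappa\,(\Sigma+A_t^2).
\end{equation}
At $x=\ell$ they take the AMSB values $A_Y=-6y_t^2M_0$ and $\Sigma_Y=-6y_t^2M_0A_t$. Define $\rho(x)=\exp(-\int_0^x\kappa)$ and $\omega=\kappa\rho$. The solution is
\begin{align}
A_Y(0)&=\rho(\ell)A_Y(\ell)-\int_0^\ell\omega A_g\,dx,\nonumber\\
\Sigma_Y(0)&=\rho(\ell)\big[\Sigma_Y(\ell)-A_Y(\ell)^2\big]-\int_0^\ell\omega\,(\Sigma_g+A_g^2)\,dx+A_Y(0)^2 .
\end{align}
The running of $y_t$ gives
\begin{equation}
\omega(x)=\kappa(0)\exp\Big[-\frac1{8\pi^2}\int_0^x\big(\tfrac{13}{15}g_1^2+3g_2^2+\tfrac{16}3g_3^2\big)dx'\Big],
\end{equation}
where $\kappa(0)=0.0441$ for $y_t^2(Q_0)=0.58$. We evaluate the integrals by Simpson's rule, in units of $M_0$:
\begin{center}
\begin{tabular}{c|ccccc}
$x$ & $g_3^2$ & $G_3$ & $\omega/\kappa(0)$ & $A_g$ & $\Sigma_g$\\ \hline
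0 & 0.930 & 173.1 & 1 & 20.05 & 937\\
$\ell/2$ & 0.745 & 97.9 & 0.594 & 10.96 & 535\\
$\ell$ & 0.622 & 56.8 & 0.375 & 4.99 & 303
\end{tabular}
\end{center}
This gives $\rho(\ell)=1-\int\omega=0.613$ and $y_t^2(t)=0.354$. The other integrals are $\int\omega A_g=4.94$ and $\int\omega(\Sigma_g+A_g^2)=311$. Hence $A_Y(0)=-6.24$ and $\Sigma_Y(0)=-279$.

The correction $\Sigma_Y$ is shared among $m_{Q_3}^2$, $m_{\bar U_3}^2$ and $m_{H_u}^2$ in the ratio $1:2:3$. Also,
\begin{equation}
B-B_0=\big(\tfrac35J_1+3J_2\big)M_0+\tfrac12A_Y(0).
\end{equation}
These are the entries of Table~\ref{tab}, with $m_{H_u}^2=-133M_0^2$.

\subsection{Two-loop running}\label{app:two}

The largest higher-order effects on the light particles come from the heavy gluino and squarks. The relevant terms are~\cite{mv}
\begin{equation}
\frac{d}{dx}\frac{M_a}{g_a^2}\ni\frac{2B_{a3}\,g_3^2M_3}{(16\pi^2)^2},\qquad
\frac{dm_L^2}{dx}\ni\frac{9g_2^4\sum_im_{Q_i}^2}{(16\pi^2)^2},
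\end{equation}
with $B_{13}=88/5$ and $B_{23}=24$. The table above gives $\int g_3^4\,dx=8.1$ and $\int G_3\,dx=1450$. These terms reduce $|M_1|$ by 5\%, $|M_2|$ by 11\% and $m_L$ by 6\%. They leave the sleptons non-tachyonic and do not weaken the hierarchy.

\subsection{Non-minimal K\"ahler potential}\label{app:K}

Except for the terms linear in $N_i$, the superpotential preserves a $U(1)$ symmetry under which $S$ is charged. We assume that the K\"ahler potential preserves it too. After the heavy singlets are removed, we then have $K=K(|S|^2)$ and $W=w/S$, up to corrections suppressed by $f_i/|S|^2$.

Write $K_n=(\partial/\partial\ln|S|^2)^nK$ and $m=m_{3/2}$, and allow $d$ to be complex. The non-derivative terms are
\begin{equation}
\mathcal L=m^2\big[K+(d+d^*)K_1+|d|^2K_2\big]+m\big[(3-d)W+h.c.\big].
\end{equation}
Varying $d$ gives $W=m(K_1+d^*K_2)$. Varying $\ln S$ then gives
\begin{equation}
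K_1+(d+d^*)K_2+|d|^2K_3=(3-d)(K_1+d^*K_2).
\end{equation}
The imaginary part is $(K_1+3K_2)\,{\rm Im}\,d=0$. Since $K_1$ and $K_2$ are positive near the minimal form, $d$ is real.

For $K\propto(|S|^2)^{1+\eta}$, the real part gives $d=2/(2+\eta)$. The loop of $N_1$ and $N_2$ gives $\eta=-|\lambda|^2/16\pi^2$, and hence $B_0=-|\lambda|^2M_0/2$.

For $K=|S|^2+|S_n|^2$ with $S_n\propto S^n$, expanding around $d=1$ gives
\begin{equation}
B_0\simeq4\pi^2(n^3-n)\,|S_n/S|^2\,M_0 .
\end{equation}
For example, $|S_2/S|=0.06$ gives $B_0\simeq0.9M_0$. When $B_0\sim M_0$, the deflection differs from 1 by less than one percent, so the integers in Eq.~(\ref{eq:integers}) hold to that accuracy.

\end{document}
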